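\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Hom}{\textnormal{\textsc{Hom}}}
\newcommand{\TSS}{\textnormal{\textsc{TSS}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\OR}{OR}
\newcommand{\boxproblem}[3]{\begin{center}\fbox{\parbox{.95\textwidth}{%
#1\par\smallskip\textbf{Input:} #2\par\textbf{Question:} #3}}\end{center}}

\title{Complexity of graph homomorphism parameterized by\\ rank-width and linear rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
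We consider the problem $\Hom(H)$ of finding a homomorphism from a graph of rank-width $k$ to a fixed graph $H$. Ganian et al.~[ICALP 2022] asked for tight bounds on its complexity. We determine the order of the exponent for every target: if $H$ is not bipartite, the known running time $O^*(2^{O(k^2)})$ is optimal unless $\mathrm{FPT}=\mathrm{W[SAT]}$. For linear rank-width we determine the exponent up to a factor $1+o(1)$ for almost all targets. We define a number $\mu_H(k)$ and solve $\Hom(H)$ in $O^*(\mu_H(k)2^{O(k)})$ time, given a layout of width $k$. For every projective core $H$, time $O^*(\mu_H(k)^{1-\varepsilon})$ would give an exponential improvement over exhaustive search for the satisfiability of Boolean formulas. The resulting optimal exponent is $(q-2)k^2/4$ for $q$-\textsc{Coloring}. It is $k^2/4$ for every non-bipartite target without a four-cycle. On general rank decompositions, our exponents are within a factor $2$ of the lower bound for projective cores, and within a factor $3/2$ for these two explicit families.
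\end{abstract}

\section{Introduction}

Coloring problems ask for an assignment of colors to the vertices of a graph in which adjacent vertices receive compatible colors. When compatibility is described by a graph $H$, such an assignment is a \emph{homomorphism} to $H$. These problems are a standard test of how much an algorithm can gain from a decomposition of its input.

We consider the following problem for a fixed simple graph $H$, called the \emph{target}.

\boxproblem{$\Hom(H)$}{A graph $G$.}{Is there a map $\phi\colon V(G)\to V(H)$ with $\phi(u)\phi(v)\in E(H)$ for all $uv\in E(G)$?}

The case $H=K_q$ is $q$-\textsc{Coloring}. Hell and Ne\v{s}et\v{r}il~\cite{HN90} proved that $\Hom(H)$ is polynomial-time solvable if $H$ is bipartite and NP-complete otherwise. Our parameter is the rank-width of $G$, introduced by Oum and Seymour~\cite{OS06}. It is bounded on the same graph classes as clique-width, but it can be exponentially smaller, and it can be approximated within a constant factor in single-exponential time.

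\paragraph{Prior work on structural parameterization.}
For treewidth, Okrasa and Rz\k{a}\.zewski~\cite{OR21} gave matching upper and conditional lower bounds for all targets that are \emph{projective cores}. This class contains $K_q$ for $q\ge3$~\cite{GL74}, as well as almost all graphs~\cite{HN92,LN04}. For clique-width, Lampis~\cite{Lam20} identified $2^q-2$ as the right base of the exponent for $q$-\textsc{Coloring}. Ganian, Hamm, Korchemna, Okrasa, and Simonov~\cite{GHKOS22} extended this result to projective cores, and asked for similarly tight bounds for rank-width.

On graphs of rank-width $k$, the problem $\Hom(H)$ can be solved in $O^*(2^{O(k^2)})$ time~\cite{BTV10,BTV13,GH10}.\footnote{The notation $O^*$ hides factors polynomial in the input size. All hidden constants may depend on $H$.} For $q$-\textsc{Coloring}, one stores a subspace of $\F^k$ for each color. This gives tables of size $2^{qk^2/4+O(k)}$, which can be combined in $2^{qk^2/2+O(k)}$ time. Bergougnoux, Korhonen, and Nederlof~\cite{BKN23} proved a quadratic lower bound on the exponent for \textsc{Independent Set} under the Exponential Time Hypothesis (ETH), and asked about coloring. Perles and Weinstein~\cite{PW26} recently answered that question by a conditional lower bound matching the order of the exponent. To our knowledge, no quadratic lower bound was known for general targets, and the leading constant was not known for any hard target.

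\subsection{Our contributions}

We settle the question of Ganian et al.\ for every target up to a constant factor in the exponent. For linear rank-width and projective cores, we settle it up to a factor $1+o(1)$. The leading constant on general rank decompositions remains open.

The running time is governed by the following quantity. A \emph{label} of a graph $F$ is a pair $(v,h)\in V(F)\times V(H)$. Labels $(u,g)$ and $(v,h)$ \emph{conflict} if $uv\in E(F)$ and $gh\notin E(H)$. A set of labels is \emph{consistent} if no two of its members conflict, and \emph{total} if it contains a label on every vertex. A \emph{frame} is an inclusion-wise maximal consistent set that is total. Frames are the maximal cells of the homomorphism complex~\cite{BKo06}. The \emph{rank} of a bipartite graph is the rank of its biadjacency matrix over $\F$. We define
\[
 \mu_H(k):=\max\{\text{number of frames of }F : F\text{ is bipartite of rank at most }k\}.
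\]

\begin{theorem}\label{thm:alg}
For every $H$, the problem $\Hom(H)$ can be solved in $O^*(\mu_H(k)2^{O(k)})$ time given a layout of width at most $k$, and in $O^*(\mu_H(k)^2 2^{O(k)})$ time given a rank decomposition of width at most $k$.
\end{theorem}

We will see that $\log\mu_H(k)=\Theta(k^2)$ for non-bipartite $H$, so the factor $2^{O(k)}$ is of lower order.

Recent manuscripts give subexponential algorithms for satisfiability with bounded clause width~\cite{Ant26,Ope26}. We therefore assume neither ETH nor its strong form. Our reductions start from arbitrary Boolean formulas. By \emph{Formula-SETH} we mean the hypothesis that, for every $\delta>0$, satisfiability of formulas of size $s$ on $N$ variables cannot be decided in $2^{(1-\delta)N}s^{O(1)}$ time; see~\cite{AHVW16} for hypotheses of this kind. It follows from the same statement for CNF formulas of unbounded clause width. As far as we know, the new algorithms contradict neither statement.

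\begin{theorem}\label{thm:proj}
Let $H$ be a non-bipartite projective core and let $\varepsilon>0$. Assuming Formula-SETH, $\Hom(H)$ cannot be solved in $O^*(\mu_H(k)^{1-\varepsilon})$ time, even given a layout of width at most $k$.
\end{theorem}

The bounds of~\cite{GHKOS22,OR21} extend to all targets under conjectures about graph products. Our next theorem covers every hard target without such a conjecture.

\begin{theorem}\label{thm:all}
Let $H$ be any non-bipartite graph and let $\varepsilon>0$. Even given a layout of width at most $k$, the problem $\Hom(H)$ cannot be solved
\begin{enumerate}
\item[(i)] in $O^*(2^{o(k^2)})$ time, unless $\mathrm{FPT}=\mathrm{W[SAT]}$, or
\item[(ii)] in $O^*(2^{(1/4-\varepsilon)k^2})$ time, unless Formula-SETH fails.
\end{enumerate}
\end{theorem}

The collapse in (i) implies $\mathrm{FPT}=\mathrm{W[1]}$. Rank-width is at most the width of any layout, so all our lower bounds also hold when $k$ is the rank-width. For complete targets, the order of the exponent is already treated in~\cite{PW26}. For these targets our contribution is the leading constant, which the next theorem gives. A graph is \emph{square-free} if it has no four-cycle as a subgraph. Examples are the odd cycles and the Petersen graph.

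\begin{theorem}\label{thm:explicit}
Let $H=K_q$ with $q\ge3$ and put $p:=q-2$, or let $H$ be square-free and non-bipartite and put $p:=1$. Then $\Hom(H)$ can be solved in $O^*(2^{pk^2/4+O(k)})$ time given a layout of width at most $k$, and in $O^*(2^{3pk^2/8+O(k)})$ time given a rank decomposition of width at most $k$. Assuming Formula-SETH, time $O^*(2^{(p/4-\varepsilon)k^2})$ is impossible in both settings, for every $\varepsilon>0$.
\end{theorem}

For $3$-\textsc{Coloring} on rank decompositions, this lowers the exponent $3k^2/2$ described above to $3k^2/8$.

\subsection{Further Related Work}

Liu and Meng~\cite{LM26} proved quadratic lower bounds for domination problems parameterized by rank-width. For the counting versions they also obtained explicit constants, which do not match the known algorithms. Molter~\cite{Mol26} showed that their bound for \textsc{Dominating Set} holds under $\mathrm{FPT}\ne\mathrm{W[1]}$. We use the same kind of transfer, which goes back to Abrahamson, Downey, and Fellows~\cite{ADF95}. Groenland et al.~\cite{GMNPR24} related the complexity of $\Hom(H)$ parameterized by cutwidth to an extremal parameter of $H$, whose role is similar to that of $\mu_H$. Koana, Kumabe, and Otachi~\cite{KKO26} obtained a quadratic exponent for \textsc{Maximum Common Induced Subgraph} from Boolean matrices with separate constraints on rows and columns.

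\subsection{Preliminaries}

All graphs are finite and simple, logarithms are binary, and $[m]=\{1,\dots,m\}$. The vertices of $H$ are called \emph{colors}.

For $X\subseteq V(G)$, let $M_X$ be the submatrix of the adjacency matrix with rows $X$ and columns $V(G)\setminus X$. The \emph{cut-rank} $\rho(X)$ is its rank over $\F$. A \emph{rank decomposition} is a rooted binary tree with leaf set $V(G)$. We identify a node with the set of leaves below it, and the \emph{width} is the largest cut-rank of a node. A \emph{layout} is an ordering of $V(G)$, and its width is the largest cut-rank of a prefix. It corresponds to a decomposition in which every inner node has a leaf child. The \emph{rank-width} and \emph{linear rank-width} are the respective minimum widths.

The space $\F^d$ has at most $4\cdot2^{e(d-e)}$ subspaces of dimension $e$, and so at most $4(d+1)2^{d^2/4}$ subspaces in all. Consider a frame of a bipartite graph with sides $A$ and $B$. By maximality, it is determined by its labels on $A$. For each color $h$, it contains $(v,h)$ with $v\in A$ exactly when the row of $v$ vanishes on a certain set of columns, and this condition defines a subspace of the row space. Hence $\mu_H(k)\le2^{O(k^2)}$.

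A graph is a \emph{core} if all its endomorphisms are automorphisms. Every graph has a homomorphism to an induced subgraph that is a core, and the two define the same problem. The graph $H^r$ has vertex set $V(H)^r$, and two tuples are adjacent if they are adjacent in every coordinate. An \emph{operation} of $H$ is a homomorphism $f\colon H^r\to H$ with $f(h,\dots,h)=h$ for all $h$. The graph $H$ is \emph{projective} if all its operations are projections. A relation on $V(H)$ is \emph{invariant} if it is closed under coordinatewise application of operations. The edge relation and all singletons are invariant. So is every relation defined from invariant relations by conjunction and existential quantification.

A \emph{formula} is a tree of binary $\wedge$ and $\vee$ gates whose leaves carry literals or constants. It is \emph{monotone} if no literal is negative. A formula of size $s$ can be converted in polynomial time to one of depth $O(\log s)$~\cite{Spi71}. A monotone formula of depth $O(\log r)$ stating that at least $\sigma$ of $r$ inputs are true can be constructed in polynomial time~\cite{AKS83}. As usual in parameterized complexity, $o(x)$ stands for $x/g(x)$ with $g$ computable, nondecreasing, and unbounded.

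\subsection{Technical Overviews}

\paragraph{Overview for Theorem~\ref{thm:alg}.}
We use the frames of a cut as the states of a dynamic program. To list them, we first guess $O(k)$ labels from which linear algebra supplies a color for every vertex. After this guess, totality is automatic, and it remains to list maximal independent sets in a graph of conflicts.

\paragraph{Overview for Theorems~\ref{thm:proj} and~\ref{thm:all}.}
The constructed graph has a left part and a right part, joined by a bipartite graph of rank $k$. Each part evaluates a monotone formula, at an additive cost of only $O(\log k)$ in the width. The left formula stores an assignment in the cut by excluding labels on the right. The right formula reads this assignment as often as it needs. For an arbitrary target, we store a $k/2\times k/2$ matrix. For a projective core, we store a hash value of a frame, which uses almost all of the $\log\mu_H(k)$ available bits.

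\paragraph{Overview for Theorem~\ref{thm:explicit}.}
In a $q$-coloring, the color classes span the whole space on both sides of a cut. The initial guess therefore fixes $2k$ of the $qk$ dimensions, at a cost of only $2^{O(k)}$. This explains the factor $q-2$.

\section{FPT algorithm for \texorpdfstring{$\Hom(H)$}{Hom(H)}}

Let $\X=(X_1,X_2,X_3)$ be a partition of $V(G)$ into possibly empty parts of cut-rank at most $k$. Let $G_\X$ be the graph obtained by deleting all edges inside the parts. For $v\in X_i$, let $\row(v)$ be the row of $v$ in $M_{X_i}$.

\subsection{Listing frames}

A set $S$ of labels \emph{supports} a label $(v,h)$ with $v\in X_i$ if $\row(v)$ lies in the span of
$\{\row(u):u\in X_i,\ (u,h)\in S\}$.
A \emph{seed} is a consistent set of labels of $G_\X$ that supports a label on every vertex.

\begin{lemma}\label{lem:seed}
The following hold for $G_\X$.
\begin{enumerate}
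\item[(a)] A maximal consistent set that contains a seed $S$ contains all labels supported by $S$. In particular, it is a frame.
\item[(b)] In $O^*(2^{O(k)})$ time, we can compute $2^{O(k)}$ seeds such that every frame contains one of them.
\item[(c)] If there are $M$ frames, we can list them in $O^*((M+1)2^{O(k)})$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L\supseteq S$ be consistent, and let $S$ support $(v,h)$ with $v\in X_i$. Take $(w,g)\in L$ with $w\notin X_i$ and $gh\notin E(H)$. For every $(u,h)\in S$ with $u\in X_i$, consistency implies that $\row(u)$ vanishes at $w$. So $\row(v)$ vanishes at $w$. Thus $(v,h)$ conflicts with no label of $L$.

(b) Start with $S=\emptyset$. While some vertex $v$ has no supported label, branch on a color $h$, add $(v,h)$ to $S$, and discard the branch if $S$ is inconsistent. Each step raises the dimension of one of the $3|V(H)|$ spans, so the depth is at most $3|V(H)|k$. A frame is total, so some branch stays inside it.

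(c) For each seed from (b), list the maximal independent sets containing it in the graph of conflicts between labels. This is possible with polynomial delay~\cite{TIAS77}. By (a), only frames are listed. By (b), each frame is listed at least once and at most $2^{O(k)}$ times.
\end{proof}

\subsection{Dynamic programming}

\begin{proposition}\label{prop:dp}
Suppose that we are given a rank decomposition of width at most $k$. Suppose also that, for any two siblings $A,B$ and $C=V(G)\setminus(A\cup B)$, the graph $G_{(A,B,C)}$ has at most $M$ frames. Then $\Hom(H)$ can be solved in $O^*((M+\mu_H(k))2^{O(k)})$ time.
\end{proposition}

\begin{proof}
A \emph{state} of $D\subseteq V(G)$ is a frame of the bipartite graph between $D$ and its complement. We write $L|_D$ for the set of labels of $L$ on $D$. For a set $Z$ of labels on one side of the cut, let $Z^\perp$ be the set of labels on the other side that conflict with no member of $Z$. The maximal consistent sets are exactly the sets $Z^{\perp\perp}\cup Z^\perp$, and each is determined by either half. We view a map to $V(H)$ as a set of labels. A state of a node $D$ is \emph{feasible} if it contains a homomorphism from $G[D]$ to $H$.

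All states of a leaf are feasible. The root has one state, which is feasible exactly for yes-instances. Consider a node $D$ with children $A,B$ and complement $C$.

Let $J$ be a frame of $G_{(A,B,C)}$ and let $X\in\{A,B,C\}$. Then $J$ extends to a state of $X$. The extension adds no label on $X$, because $J$ is maximal and the vertices of $X$ have the same neighbors in both graphs. It is therefore unique, and we denote it by $J[X]$. Note that $J[C]$ is also a state of $D$.

We list all frames $J$ and all states of $D$ by Lemma~\ref{lem:seed}. We then mark states by two rules.
\begin{enumerate}
\item If $J[A]$ and $J[B]$ are feasible, mark $J[C]$.
\item If $L$ is marked, $\omega$ is a label on $D$, and some state has $C$-half $L|_C\cap\{\omega\}^\perp$, mark that state.
\end{enumerate}
The second rule is a graph search with polynomial out-degree, so the time is as claimed. We show that a state of $D$ is marked if and only if it is feasible.

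($\Rightarrow$) In the first rule, the homomorphisms on $A$ and $B$ both lie in $J$. As $J$ is consistent, their union is a homomorphism on $D$, and it lies in $J[C]$. The second rule shrinks the $C$-half. It thus enlarges the $D$-half and preserves feasibility.

($\Leftarrow$) Let $L$ contain a homomorphism $\phi$ on $D$. The set $\phi\cup L|_C$ is total and consistent in $G_{(A,B,C)}$, so it extends to a frame $J$. The first rule marks $J[C]$. Write $L|_D=\{\omega_1,\dots,\omega_t\}$ and put
\[
 Y_i:=(J|_D\cup\{\omega_1,\dots,\omega_i\})^\perp .
\]
Then $J|_C=Y_0\supseteq\dots\supseteq Y_t=L|_C$. Each $Y_i$ is total on $C$, and $Y_i^\perp\supseteq J|_D$ is total on $D$. So each $Y_i$ is the $C$-half of a state. The second rule marks these states in turn, ending with $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A frame $J$ of $G_{(A,B,C)}$ is determined by $J[A]$ and $J[B]$. So we may take $M=\mu_H(k)^2$ in Proposition~\ref{prop:dp}. For a layout, one sibling is a single vertex, and we may take $M=\mu_H(k)\mu_H(1)$.
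\end{proof}

\section{Lower bounds for \texorpdfstring{$\Hom(H)$}{Hom(H)}}

In this section $H$ is a non-bipartite core, unless stated otherwise. We first reduce an intermediate problem to $\Hom(H)$, and show that the necessary gadgets exist for every such $H$. We then give two reductions from formula satisfiability to the intermediate problem.

\subsection{Two-Sided Satisfiability}

A \emph{switch system} is a pair $(T,\PP)$, where $T\subseteq V(H)$ and $\PP$ is a family of nonempty subsets of $T$, with the following properties.
\begin{enumerate}
\item[(S1)] For all $P_1,P_2,P_3\in\PP$, the relation
$\OR(P_1,P_2,P_3):=\{x\in T^3:x_i\in P_i\text{ for some }i\}$ is invariant.
\item[(S2)] Some $P_0\in\PP$ is independent in $H$, and $H[T]$ has a walk $h_1h_2h_3h_4$ with $h_1,h_4\in P_0$.
\end{enumerate}
For a fixed switch system, we define the following problem.

\boxproblem{\textsc{Two-Sided Satisfiability (TSS)}}
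{A bipartite graph $F$ with sides $A,B$, and monotone formulas $\Phi_A,\Phi_B$. Each nonconstant leaf carries a variable $[v,P]$ with $P\in\PP$, where $v\in A$ in $\Phi_A$ and $v\in B$ in $\Phi_B$.}
{Can the nonconstant leaves be colored from $T$ so that leaves with adjacent vertices in $F$ get adjacent colors, and both formulas are true? A leaf carrying $[v,P]$ counts as true if its color is in $P$.}

Different leaves with the same vertex may receive different colors.

\begin{lemma}\label{lem:compile}
Consider an instance of \TSS{} in which $F$ has rank at most $k$ and both formulas have depth at most $d$, where $d\ge2$. In polynomial time we can construct an equivalent instance $G$ of $\Hom(H)$, together with a layout of width at most $k+O(\log d)$.
\end{lemma}

\begin{proof}
\emph{Evaluation with few states.}
Let $\lambda_1,\dots,\lambda_\ell$ be the leaves of $\Phi:=\Phi_A\wedge\Phi_B$ from left to right, and let $z_1,\dots,z_\ell$ be truth values for them. Evaluate $\Phi$ from left to right, skipping the right child of a gate whenever the left child decides it. After scanning $z_1,\dots,z_i$, we need only remember the final answer or the next leaf to be inspected. That leaf is the leftmost leaf in the right child of an ancestor of $\lambda_i$. Hence there are at most $d+3$ possibilities, which we encode by $w=\lceil\log(d+3)\rceil$ bits.

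We write a CNF formula $\Psi$ whose variables are the nonconstant leaves and some \emph{auxiliary} variables. The latter are the $z_i$ and $w$ bits for each position $0,\dots,\ell$. Unit clauses fix the initial bits, require a positive final answer, and fix $z_i$ for constant leaves. Step $i$ contributes at most $2^{2w+1}$ clauses forbidding incorrect transitions. If $\lambda_i$ is nonconstant, it also contributes $\neg z_i\vee\lambda_i$. As $\Phi$ is monotone, an assignment to the leaves satisfies $\Phi$ if and only if it extends to a model of $\Psi$.

Split long clauses into chains using fresh auxiliary variables, and pad short clauses by repeating literals, so that every clause has three literals. Listing the steps, and within each step the chains, gives a path decomposition of the primal graph of $\Psi$ of width $O(w)$. The leaves are introduced in their left-to-right order, and they occur only positively in $\Psi$.

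\smallskip
\emph{Clause gadgets.}
Let $R=\OR(P_1,P_2,P_3)$ have $r$ tuples, written as the rows of an $r\times3$ array. The gadget for $R$ is $H^r$. Its \emph{palette} is the diagonal, which induces a copy of $H$, and its \emph{terminals} are the three columns of the array. The projection of $R$ to any two coordinates is $T^2$. So the terminals are distinct, pairwise nonadjacent, and outside the palette. The homomorphisms fixing the palette are the $r$-ary operations. By (S1) they map the triple of terminals into $R$, and the projections attain every tuple of $R$.

\smallskip
\emph{Construction.}
Create a vertex for each nonconstant leaf. Join two of these by a \emph{dense} edge if their vertices in $F$ are adjacent. For each auxiliary variable $y$, create two adjacent vertices $y$ and $\neg y$. Associate $P_0$ with these literals, and associate $P$ with a leaf carrying $[v,P]$. For each clause, add the gadget for the three associated sets, and identify its terminals with the literals of the clause. Finally, identify all palettes. This is $G$.

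\smallskip
\emph{Correctness.}
Given a solution of \TSS{}, extend the truth values of its leaves to a model of $\Psi$. Keep the colors of the leaves, color true auxiliary literals $h_1$, and color false ones $h_2$. Together with the identity on the palette, this coloring extends to every gadget.

Conversely, let $\phi$ be a homomorphism from $G$ to $H$. As $H$ is a core, we may compose $\phi$ with an automorphism so that it fixes the palette. The gadgets force the leaves into $T$, and the dense edges enforce the adjacency condition of \TSS{}. Make each variable of $\Psi$ true if its color is in its associated set. If $\phi(\neg y)\in P_0$, then $y$ is false, since $P_0$ is independent. Hence every clause is satisfied, and so is $\Phi$.

\smallskip
\emph{Width.}
The gadgets have constant size. Thus $G$ without its dense edges has a path decomposition of width $O(w)$, with the palette in all bags, that introduces the leaves in order. Order $V(G)$ by first appearance. In any prefix, only $O(w)$ vertices have a non-dense edge leaving the prefix. Delete their rows from the cut matrix. All leaves of $\Phi_A$ precede those of $\Phi_B$. So, up to zero and repeated rows and columns, what remains is a submatrix of the biadjacency matrix of $F$. The cut-rank is at most $k+O(w)$.
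\end{proof}

\subsection{Switch systems in every core}

The argument of this subsection adapts the absorption method of Barto and Kozik~\cite{BK12} and the use of central relations by Zhuk~\cite{Zhu20}. Disjunctive relations are also derived from loopless graphs in~\cite{BBKMP23}.

Let $T$ be an invariant set of colors. A nonempty proper subset $B$ of $T$ is a \emph{blocker} if every operation $f$ has a coordinate $i$ such that $f(x)\in B$ for all tuples $x$ over $T$ with $x_i\in B$. Blockers are also known as projective subuniverses. We use the following fact about finite idempotent algebras, applied to the restrictions of the operations to $T$.

\begin{proposition}[{\cite{BK12}; in this form \cite[Theorem 13.27]{Bod26}}]\label{prop:trans}
If $T$ has no blocker, then there is an operation $f$, of some arity $r$, with the following property. For all $i\in[r]$ and $y,z\in T$, some $x\in T^r$ satisfies $x_i=z$ and $f(x)=y$.
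\end{proposition}

\begin{lemma}\label{lem:switch}
Every non-bipartite core $H$ has a switch system $(T,\{P_0\})$. If $H$ is projective, then $V(H)$ with the family of all its nonempty subsets is a switch system.
\end{lemma}

\begin{proof}
The second statement follows from the first, since projections preserve all relations.

Let $T$ be an inclusion-wise minimal invariant set such that $H[T]$ is not bipartite. For $X\subseteq T$, let $\Gamma(X)$ be the set of vertices of $T$ with a neighbor in $X$. If $X$ is invariant, so is $\Gamma(X)$. Iterating $\Gamma$ from a vertex of a non-bipartite component eventually gives that component, so $H[T]$ is connected by minimality. Let $W_\ell$ be the invariant relation of being joined by a walk of length $\ell$ in $H[T]$. Then $W_\ell=T^2$ for all large $\ell$, whereas $W_1\ne T^2$.

\begin{claim}
The set $T$ has a blocker.
\end{claim}

\begin{proof}
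Otherwise take $f$ and $r$ from Proposition~\ref{prop:trans}. Call $X\subseteq T$ \emph{absorbing} if $f(x)\in X$ whenever at most one entry of $x\in T^r$ is outside $X$.

We first find a symmetric invariant relation $R\subsetneq T^2$ whose \emph{center} $C:=\{x:\{x\}\times T\subseteq R\}$ is nonempty. Let $\ell$ be largest with $W_\ell\ne T^2$. Since $W_{2\ell}=T^2$, any two vertices have a common $W_\ell$-neighbor. If all vertices of $T$ have a common $W_\ell$-neighbor, take $R=W_\ell$. Otherwise, let $\{c_1,\dots,c_t\}$ be a smallest set without one, so $t\ge3$. Let $(x,y)\in R$ if $x,y,c_3,\dots,c_t$ have a common $W_\ell$-neighbor. Then $(c_1,c_2)\notin R$, and $c_3\in C$ by the minimality of $t$.

The center is an invariant proper subset of $T$. To see that it is absorbing, let $x\in T^r$ have $x_j\in C$ for all $j\ne i$, and let $y\in T$. Write $y=f(y_1,\dots,y_r)$ with $y_i\in C$. Then $(x_j,y_j)\in R$ for every $j$, so $(f(x),y)\in R$. Hence $f(x)\in C$.

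If $X$ is absorbing, so is $\Gamma(X)$. Indeed, a tuple with at most one entry outside $\Gamma(X)$ is adjacent in $H[T]^r$ to a tuple with at most one entry outside $X$. Iterating $\Gamma$ from $C$, we obtain a nonempty, invariant, absorbing set $X\ne T$ with $\Gamma(X)=T$. In particular, $X$ contains an edge $xy$.

Fix an even walk from $x$ to $y$ in $H[T]$. Starting at $(x,\dots,x)$, move the coordinates along this walk one after another. While one coordinate moves, let the others go back and forth along the edge $xy$. This is an even walk to $(y,\dots,y)$ in $H[T]^r$, and each of its tuples has at most one entry outside $X$. Its image under $f$ is an even walk from $x$ to $y$ in $H[X]$. So $H[X]$ is not bipartite, contrary to the choice of $T$.
\end{proof}

Let $B$ be a blocker. It is invariant, so $H[B]$ is bipartite. We next find an independent blocker $S$. If $B$ is independent, take $S=B$. Otherwise, fix $b\in B$ with a neighbor in $B$, and fix $\ell$ with $W_\ell=T^2$. Let $S$ be the set of ends of walks of length $\ell$ from $b$ in $H[B]$. It is nonempty and lies on one side of the bipartition. Let $f$ be an operation, let $i$ be its coordinate for $B$, and let $x$ be a tuple over $T$ with $x_i\in S$. Choose walks of length $\ell$ in $H[T]$ from $b$ to the entries of $x$, the $i$-th one inside $B$. Their image under $f$ is a walk inside $B$ from $b$ to $f(x)$. Hence $f(x)\in S$, and $S$ is a blocker.

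Let $P_0$ be the first set in the sequence $S,\Gamma(S),\Gamma(\Gamma(S)),\dots$ such that $\Gamma(P_0)$ contains an edge. Then $P_0$ is independent, and this edge extends to the walk required by (S2). The condition on operations in the definition of a blocker passes from $X$ to $\Gamma(X)$: replace each entry by a neighbor, choosing the $i$-th neighbor in $X$. So $P_0$ is a blocker.

Finally, apply an operation $f$ to tuples from $\OR(P_0,P_0,P_0)$, and let $i$ be the coordinate of $f$ for $P_0$. The $i$-th tuple has an entry in $P_0$, and the result has an entry in $P_0$ at the same position. This proves (S1).
\end{proof}

\subsection{Hardness for every non-bipartite target}

Let $F_m$ be the bipartite graph whose sides $A$ and $B$ are two copies of $[m]\times\F^m$, in which $(j,x)\in A$ and $(i,y)\in B$ are adjacent if $x_i\ne y_j$. We read $(j,x)$ as a candidate for column $j$ of an $m\times m$ matrix, and $(i,y)$ as a candidate for row $i$. Edges join candidates that disagree on their common entry. Since $x_i+y_j$ is the inner product of $(x,e_j)$ and $(e_i,y)$, where $e_i,e_j$ are unit vectors, the rank is at most $2m$. The storage of a matrix in a cut of rank $2m$ is due to~\cite{BKN23}. Selecting rows on one side and columns on the other is also the encoding of~\cite{KKO26}.

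\begin{lemma}\label{lem:many}
For every non-bipartite graph $H$, we have $\log\mu_H(k)\ge\lfloor k/2\rfloor^2$. For $q\ge3$, we have $\log\mu_{K_q}(k)\ge(q-2)\lfloor k/2\rfloor^2$.
\end{lemma}

\begin{proof}
Let $m=\lfloor k/2\rfloor$, and take the walk from (S2) in the core of $H$. Given $Q\in\F^{m\times m}$, put color $h_3$ on all of $A$ and color $h_2$ on all of $B$. Add color $h_1$ on the columns of $Q$ and color $h_4$ on its rows. This set of labels is consistent and total. The union of the sets for two different matrices is inconsistent, so they extend to different frames.

For $K_q$, put color $q-1$ on $A$ and color $q$ on $B$. For each $c\in[q-2]$, add color $c$ on the columns and rows of a matrix $Q_c$. The same argument applies to the tuples $(Q_1,\dots,Q_{q-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Replace $H$ by its core and take $(T,\{P_0\})$ from Lemma~\ref{lem:switch}. Let $\varphi$ be a formula of size $s$ on $N$ variables. If $s\ge2^N$, exhaustive search takes polynomial time. Otherwise, we convert $\varphi$ to depth $O(\log s)=O(N)$.

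\smallskip
\emph{Construction.}
Let $m=\lceil\sqrt N\rceil$ and regard the variables as entries of an $m\times m$ matrix $Q$. We use the graph $F_m$ and
\[
 \Phi_A:=\bigwedge_{j\in[m]}\ \bigvee_{x\in\F^m}[(j,x),P_0].
\]
We obtain $\Phi_B$ from $\varphi$ by replacing each literal ``$Q[i,j]=\beta$'' with
\[
 \bigvee_{y\in\F^m:\ y_j=\beta}[(i,y),P_0].
\]
Long conjunctions and disjunctions are written as balanced trees.

\smallskip
\emph{Correctness.}
Suppose that $Q$ satisfies $\varphi$. Color a leaf of $\Phi_A$ with $h_1$ if its vertex is a column of $Q$, and with $h_3$ otherwise. Color a leaf of $\Phi_B$ with $h_4$ if its vertex is a row of $Q$, and with $h_2$ otherwise. No column of $Q$ is adjacent to a row of $Q$, so this is a solution of \TSS{}.

Conversely, take a solution. For each $j$, choose a true leaf of $\Phi_A$ with vertex $(j,x)$, and let $x$ be column $j$ of a matrix $Q$. Let $(i,y)$ be the vertex of a true leaf of $\Phi_B$. As $P_0$ is independent, $(i,y)$ is adjacent to none of the chosen vertices, so $y$ is row $i$ of $Q$. Hence a literal holds for $Q$ whenever its replacement is true, and $Q$ satisfies $\varphi$.

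\smallskip
\emph{Analysis.}
Lemma~\ref{lem:compile} gives, in $s^{O(1)}2^{O(\sqrt N)}$ time, a graph with a layout of width at most $2\sqrt N+O(\log N)$. An algorithm as in (ii) would decide $\varphi$ in $2^{(1-4\varepsilon+o(1))N}s^{O(1)}$ time, where we may assume $\varepsilon<1/4$.

An algorithm as in (i) would decide $\varphi$ in $2^{o(N)}s^{O(1)}$ time. Consider the W[SAT]-complete problem of deciding whether a formula on $\nu$ variables has a model with exactly $\kappa$ true variables. Describe such a model by $\kappa$ indices, require them to be distinct and in range, and replace each variable by the test that some index points to it. The new formula has polynomial size and $N=\kappa\lceil\log\nu\rceil$ variables. Since $2^{o(\kappa\log\nu)}\le g(\kappa)\nu^{O(1)}$ for a computable $g$, we obtain $\mathrm{FPT}=\mathrm{W[SAT]}$.
\end{proof}

\subsection{Hardness for projective cores}

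We now replace $F_m$ by a graph with almost $\mu_H(k)$ frames. We need to find such a graph, and to read almost $\log\mu_H(k)$ independent bits from its frames.

\begin{lemma}\label{lem:find}
In $2^{O(k^2)}$ time, we can compute a bipartite graph of rank at most $k$ with at most $2^{k+1}$ vertices and at least $\mu_H(k)2^{-O(k)}$ frames, together with the list of its frames.
\end{lemma}

\begin{proof}
For subspaces $U_h,U'_h$ of $\F^k$, where $h\in V(H)$, consider the bipartite graph with sides $\bigcup_hU_h$ and $\bigcup_hU'_h$ in which vectors are adjacent if their inner product is $1$. We try all $2^{O(k^2)}$ such graphs, list their frames by Lemma~\ref{lem:seed}, and keep one with the most frames.

Let $F_0$ attain $\mu_H(k)$. Twins on the same side have the same colors in every frame, so we may assume that there are none. Let $r$ be the rank of $F_0$. By a rank factorization, its sides are spanning subsets of $\F^r\subseteq\F^k$, with adjacency given by the inner product. Linear dependencies among rows are then the same as those among the vectors.

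Some seed $S$ lies in at least $\mu_H(k)2^{-O(k)}$ frames of $F_0$. Let $U_h$ and $U'_h$ be the spans of the vectors with color $h$ in $S$ on the two sides. Since $S$ is a seed, the corresponding graph $F$ contains $F_0$ as an induced subgraph. Given a frame $L\supseteq S$ of $F_0$, add color $h$ on all of $U_h$ and $U'_h$, for every $h$. The result is total. It is also consistent, since orthogonal sets have orthogonal spans. Extend it to a frame of $F$. By the maximality of $L$, this frame restricts to $L$ on $F_0$. So distinct frames $L$ give distinct frames of $F$.
\end{proof}

The next lemma is a standard application of linear hashing.

\begin{lemma}\label{lem:hash}
Let $\emptyset\ne\Y\subseteq\F^\Omega$ and $r=\lfloor\log|\Y|\rfloor$. In time polynomial in $|\Y|+|\Omega|$, we can find a linear map $\pi\colon\F^\Omega\to\F^r$ and at most $r+1$ translates of $\pi(\Y)$ that cover $\F^r$.
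\end{lemma}

\begin{proof}
A random linear form separates two distinct vectors with probability $1/2$. By conditional expectations, choose $r$ forms in turn, each separating at least half of the pairs in $\Y$ not yet separated. The number of ordered pairs with equal images is then at most $|\Y|+|\Y|^22^{-r}\le|\Y|^22^{1-r}$. By the Cauchy--Schwarz inequality, $|\pi(\Y)|\ge2^{r-1}$. Hence some translate covers at least half of any given set, and $r+1$ greedy choices suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Suppose that there is such an algorithm, where we may assume $\varepsilon<1$. Put $\Lambda(k):=\log\mu_H(k)$. This function is nondecreasing, and it is $\Theta(k^2)$ by Lemma~\ref{lem:many}. As before, let $\varphi$ have $N$ variables and size $s<2^N$, and convert it to depth $O(\log s)$. We may assume that $N$ is large.

\smallskip
\emph{Choosing the cut.}
Let $K=\lfloor\gamma\sqrt N\rfloor$ for a small constant $\gamma>0$, and let $t=\lfloor\sqrt K\rfloor$. The differences $\Lambda(k+t)-\Lambda(k)$ for $k=K,K+t,\dots,K+(t-1)t$ sum to $O(K^2)$. So one of these values of $k$ satisfies
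\begin{equation}\label{eq:smooth}
 \Lambda(k+t)\le\Lambda(k)+O(K^{3/2}).
\end{equation}
We can find such a $k$, because Lemma~\ref{lem:find} determines the relevant values of $\Lambda$ up to $O(K)$.

Let $F$, with sides $A,B$, be the graph given by that lemma for $k$. Put $\Omega=B\times V(H)$, so $|\Omega|\le2^{O(k)}$. A frame is determined by its $B$-half, a subset of $\Omega$. Let $\sigma$ be the most frequent size of a $B$-half, and let $\Y$ be the family of $B$-halves of this size. Identify sets with their characteristic vectors and apply Lemma~\ref{lem:hash}. We obtain $\pi$ with $r=\Lambda(k)-O(k)$. All of this takes $2^{O(K^2)}$ time. We fix $\gamma$ so that this time is $O(2^{N/2})$ and $r\le N$.

\smallskip
\emph{Construction.}
For each assignment $\alpha$ to the last $N-r$ variables, and each of the chosen translation vectors $\tau$, consider
\[
 \psi(Y):=\varphi(\pi(Y)+\tau,\alpha),\qquad Y\subseteq\Omega.
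\]
Parities on $\Omega$ have formulas of depth $O(k)$, so $\psi$ has a formula of depth $O(\log s+k)$. If $\varphi$ is satisfiable, then some $\psi$ is true on a member of $\Y$. If some $\psi$ is true on any subset of $\Omega$, then $\varphi$ is satisfiable.

For each $\psi$, we build an instance of \TSS{} on $F$, using the second switch system of Lemma~\ref{lem:switch}. We identify the label $(v,h)$ with the variable $[v,\{h\}]$.
\begin{itemize}
\item For $\omega\in\Omega$, let $D_\omega$ be the disjunction of all labels on $A$ that conflict with $\omega$. The formula $\Phi_A$ states that at least $|\Omega|-\sigma$ of the $D_\omega$ are true.
\item The formula $\Phi_B$ is obtained from $\psi$ by replacing each negative literal $\neg\omega$ with the statement that at least $\sigma$ labels in $\Omega\setminus\{\omega\}$ are true.
\end{itemize}
The replacement is Berkowitz's pseudo-complement for slice functions~\cite{Ber82}. Both formulas are monotone and have depth $O(\log s+k)$.

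\smallskip
\emph{Correctness.}
Suppose that $\psi$ is true on $Y\in\Y$, and let $L$ be the frame with $B$-half $Y$. Color a leaf carrying $(v,h)$ with $h$ if $(v,h)\in L$, and otherwise with any $g$ such that $(v,g)\in L$. Consistency gives the adjacency condition, and a leaf is true exactly when its label is in $L$. By maximality, every label in $\Omega\setminus Y$ conflicts with a label of $L$, so $\Phi_A$ is true. Since $|Y|=\sigma$, the replacement of $\neg\omega$ is true exactly when $\omega\notin Y$. So $\Phi_B$ is true.

Conversely, take a solution of \TSS{}. Let $Z$ be the set of labels carried by true leaves of $\Phi_A$, and let $Y\subseteq\Omega$ consist of the labels that conflict with no member of $Z$. By monotonicity, $\Phi_A$ is true on $Z$, so $|Y|\le\sigma$. By the adjacency condition, every true nonconstant leaf of $\Phi_B$ carries a label in $Y$. So $\Phi_B$ is true on $Y$. If the replacement of $\neg\omega$ is true on $Y$, then $|Y\setminus\{\omega\}|\ge\sigma$, which forces $\omega\notin Y$. Hence $\psi(Y)$ is true.

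Thus $\varphi$ is satisfiable if and only if one of the instances has a solution.

\smallskip
\emph{Analysis.}
There are at most $(r+1)2^{N-r}$ instances. Lemma~\ref{lem:compile} turns each into a graph of size $s^{O(1)}2^{O(k)}$ with a layout of width at most $k+O(\log N)\le k+t$. By~\eqref{eq:smooth}, solving all of them takes time
\[
 2^{N-r+(1-\varepsilon)\Lambda(k+t)+O(k)}s^{O(1)}
 \le 2^{N-\varepsilon\Lambda(k)+O(N^{3/4})}s^{O(1)}.
\]
Since $\Lambda(k)\ge\lfloor K/2\rfloor^2$, which is at least a constant fraction of $N$, this contradicts Formula-SETH.
\end{proof}

\section{On complete and square-free targets}

It remains to count frames for the targets in Theorem~\ref{thm:explicit}. Fix a partition $\X=(X_1,X_2,X_3)$ with $r_i:=\rho(X_i)\le k$. Both counts reduce to counting maximal independent sets of $G_\X$.

\subsection{Maximal independent sets across three cuts}

Let $R_i$ be the row space of $M_{X_i}$. For an independent set $S$ of $G_\X$, let $R_i^-(S)$ be the span of the rows of $S\cap X_i$. Let $R_i^+(S)$ be the space of vectors in $R_i$ that vanish on $S\setminus X_i$. Then $R_i^-(S)\subseteq R_i^+(S)$, and we put
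\[
 d_i(S):=\dim R_i^+(S)-\dim R_i^-(S).
\]

\begin{lemma}\label{lem:mis}
At most $16(k+1)^4\,2^{(d_1^2+d_2^2+d_3^2)/8}$ maximal independent sets of $G_\X$ contain $S$, where $d_i=d_i(S)$.
\end{lemma}

\begin{proof}
Let $J\supseteq S$ be a maximal independent set and put $U_i=R_i^+(J)$. Then $R_i^-(S)\subseteq U_i\subseteq R_i^+(S)$. By maximality, $J\cap X_i=\{v\in X_i:\row(v)\in U_i\}$, and any two of the sets $J\cap X_i$ determine the third.

For $j\in\{1,3\}$, put $V_j=R_2^+(S\cup(J\cap X_j))$. These spaces lie in $R_2^+(S)$, and $V_1\cap V_3=U_2$. Define
\[
 e=\dim U_2-\dim R_2^-(S),\qquad a_j=\dim V_j-\dim U_2 .
\]
Considering the dimension of $V_1+V_3$ gives $e+a_1+a_3\le d_2$. Split the sets $J$ into at most $(k+1)^3$ classes according to $(e,a_1,a_3)$.

Fix a class and $j\in\{1,3\}$. There are at most $4(k+1)2^{d_j^2/4}$ choices of $U_j$. This space determines $J\cap X_j$ and thus $V_j$. There are then at most $4\cdot2^{ea_j}$ choices of $U_2$ between $R_2^-(S)$ and $V_j$, after which $J$ is determined. So the class has at most $16(k+1)2^{d_j^2/4+ea_j}$ members. Take the geometric mean of the bounds for $j=1$ and $j=3$, and use
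\[
 \frac{e(a_1+a_3)}2\le\frac{e(d_2-e)}2\le\frac{d_2^2}8. \qedhere
\]
\end{proof}

\subsection{Counting frames}

\begin{lemma}\label{lem:count}
For $H$ and $p$ as in Theorem~\ref{thm:explicit}, the graph $G_\X$ has at most $2^{p(r_1^2+r_2^2+r_3^2)/8+O(k)}$ frames.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:seed}(b), it suffices to count the frames containing a fixed seed.

\smallskip
\emph{Complete targets.}
For $H=K_q$, only labels of the same color can conflict. The color classes $S_1,\dots,S_q$ of the seed are independent, and a frame containing the seed consists of maximal independent sets $J_c\supseteq S_c$ for $c\in[q]$.

Fix $i$. By the definition of a seed, the spaces $R_i^-(S_c)$ together span $R_i$. Their dimensions thus sum to at least $r_i$.

Next, the spaces $R_i^+(S_c)$ have trivial intersection. Indeed, let $z$ lie in all of them and let $w\in X_j$ with $j\ne i$. For some $c$, the row of $w$ is a sum of rows of vertices in $S_c\cap X_j$. Restricting to the coordinates in $X_i$ shows that column $w$ of $M_{X_i}$ is the sum of the columns of these vertices. Since $z\in R_i$ vanishes on them, it vanishes at $w$. The dimensions of the $R_i^+(S_c)$ thus sum to at most $(q-1)r_i$.

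It follows that $\sum_c d_i(S_c)\le(q-2)r_i$. As $0\le d_i(S_c)\le r_i$, we get $\sum_c d_i(S_c)^2\le(q-2)r_i^2$. Multiplying the bounds of Lemma~\ref{lem:mis} over all colors proves the claim.

\smallskip
\emph{Square-free targets.}
Choose a supported label on every vertex. By Lemma~\ref{lem:seed}(a), these labels form a homomorphism $\phi$ from $G_\X$ to $H$, and $\phi$ lies in every frame that contains the seed. Isolated vertices have all colors in every frame, so we ignore them. Call a vertex $v$ \emph{loose} if $\phi$ takes a single value $b(v)$ on its neighbors, and $b(v)$ has degree at least two in $H$.

For an independent set $I$ of loose vertices, let $L_I$ consist of $\phi$ and all labels $(v,h)$ with $v\in I$ and $hb(v)\in E(H)$. This set is consistent, and it grows strictly with $I$.

Let $L\supseteq\phi$ be a frame, and let $I$ be the set of vertices with at least two colors in $L$. Two distinct colors have at most one common neighbor in $H$. So all neighbors of a vertex of $I$ have exactly one color in $L$, and it is the same color for all of them. Hence $I$ is an independent set of loose vertices, and $L\subseteq L_I$. Since $L$ is maximal, $L=L_I$, and $I$ is a maximal independent set of the graph induced by the loose vertices. The parts of this graph have cut-ranks at most $r_1,r_2,r_3$. Lemma~\ref{lem:mis} with $S=\emptyset$ gives the bound.
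\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Lemma~\ref{lem:count} with $X_3=\emptyset$ and Lemma~\ref{lem:many} give
\[
 \log\mu_H(k)=pk^2/4\pm O(k).
\]
By Lemma~\ref{lem:count}, Proposition~\ref{prop:dp} applies with $M=2^{3pk^2/8+O(k)}$. For a layout, one part has cut-rank at most $1$, so it applies with $M=2^{pk^2/4+O(k)}$. This proves both upper bounds. The lower bound for $K_q$ follows from Theorem~\ref{thm:proj}, since $K_q$ is a projective core. For square-free targets it is Theorem~\ref{thm:all}(ii).
\end{proof}

\section{Conclusions}

We showed that the exponent of $\Hom(H)$ is quadratic in the rank-width for every non-bipartite target, unless $\mathrm{FPT}=\mathrm{W[SAT]}$. For linear rank-width and projective cores, the optimal exponent under Formula-SETH is the logarithm of the largest number of frames of a cut. We evaluated this number for complete and square-free targets.

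The main remaining question is the leading constant on general rank decompositions. For $3$-\textsc{Coloring}, our bounds place it between $1/4$ and $3/8$. We also leave open the leading constant for non-projective cores that contain a four-cycle, and whether $k^{-2}\log\mu_H(k)$ converges for every $H$.

\end{document}
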